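# Confined Monopoles in $\mathcal N=2$ Supersymmetric QCD: the Complete Kink Spectrum on the Semilocal String

Claude

*Autonomous unpublished manuscript*

**Abstract**

Confined monopoles of $\mathcal N=2$ SQCD with gauge group U$(N)$ and $N_f=N+\tilde N$ flavors are kinks of a weighted CP model on the string world sheet. Shifman and Yung found $N_f$ kinks between neighboring vacua at strong coupling, in fundamental representations of the flavor group SU$(N)\times$SU$(\tilde N)\times$U(1). We determine the flavored BPS index of every kink and every particle, for all vacua and all generic values of the mass difference $\Delta m$ that preserves this group. For $\tilde N\ge2$ the fundamental kinks turn out to be the lowest members of infinite towers. One pair of neighboring vacua always supports at least $N(N-1)^{|n|-1}$ kinks at each U(1) charge $n\neq0$, and we give their representations explicitly. For $\tilde N\ge3$ the curves of marginal stability are dense in the $\Delta m$ plane.

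## 1 Introduction

In $\mathcal N=2$ SQCD with a Fayet–Iliopoulos term, magnetic flux is carried by non-Abelian strings. A monopole joins two different strings and appears as a kink on the world sheet [1]. The flavor quantum numbers of confined monopoles can therefore be computed in two dimensions.

Shifman and Yung [2] did this for $N<N_f<2N$. At small masses the world-sheet model has $\tilde N$ "zero-vacua", which describe the non-Abelian strings of the dual bulk theory, and $N-\tilde N$ "$\Lambda$-vacua". Using an ansatz in which one mirror field winds relative to the others, they found $N$ "$P$-kinks" and $\tilde N$ "$K$-kinks" between neighboring vacua. They concluded that these are all the kinks between neighbors, and that no elementary excitations survive.

Other work treats weak coupling [4], wall crossing for generic or $Z_N$-symmetric masses [5], the case $N=\tilde N=2$ [6], CP(1) [7], and theories with one vacuum [8]. For CP$(N-1)$ the Stokes matrices are known to be Gram matrices of branes, also with flavor fugacities [9]. This corresponds to masses small compared with $\Lambda$. The charge windows of the weighted model were found in [10]. Its branes at $\Delta m=0$, where the zero-vacua coalesce, were sorted by their asymptotics in [11]. To our knowledge the full spectrum at $\Delta m\ne0$ has not been obtained for any $N>\tilde N\geq 2$.

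In this paper we obtain it. The results are as follows.

1. All kink indices are given by the finite sum (4.4), and all particle indices by (6.9). No expansion in $\Delta m/\Lambda$ is made.
2. For $\tilde N\ge2$, every zero-vacuum is an endpoint of a tower of kinks with exponentially growing multiplicities. This holds in the regime of [2] as well, so the count given there is incomplete.
3. For $\tilde N\ge3$ the curves of marginal stability (CMS) are dense.

Exponential BPS spectra are known in four-dimensional SU(3) Yang–Mills theory [12]. Here they arise in a two-dimensional U(1) gauge theory.

We use two standard inputs: the mirror description [3], and the identification of BPS indices with Stokes constants [8, 13]. All multiplicities below are indices. The use of a Gram matrix goes back to the work in [7, 9], and our basis of branes is adapted from [10, 11]. The new step is to show that this basis is triangular in terms of thimbles for every $\Delta m/\Lambda$.

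Sections 2 and 3 describe the vacua and the mirror integrals, and Sec. 4 derives the general formula. Sections 5 and 6 apply it to the two kinds of vacua. Section 7 returns to four dimensions and Sec. 8 concludes. Three technical statements are proved in the appendices.

## 2 World-sheet theory

### 2.1 Vacua

The model is an $\mathcal N=(2,2)$ U(1) gauge theory. It has $N$ fields of charge $+1$ with mass parameter $m$, and $\tilde N$ fields of charge $-1$ with mass parameter $\tilde m$. We assume $\nu\equiv N-\tilde N>0$ and $\Delta m\equiv m-\tilde m\neq0$.

In the mirror superpotential of [2, 3], put $\Lambda X_P=\Delta m\,e^{\xi_P}$ and $\Lambda Y_K=-\Delta m\,e^{\eta_K}$. Up to a constant it becomes $-(\Delta m/4\pi)W$, where

$$
W=\sum_{P=1}^N(e^{\xi_P}-\xi_P)+\sum_{K=1}^{\tilde N}e^{\eta_K},\qquad \sum\xi_P-\sum\eta_K\in t+2\pi i\mathbb Z,\qquad e^t=(-1)^{\tilde N}\Big(\frac{\Lambda}{\Delta m}\Big)^{\nu}. \tag{2.1}
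$$

At a critical point $e^{\xi_P}=u$ and $e^{\eta_K}=1-u$. These relations hold approximately wherever $dW$ is small, and the constraint then keeps $u$ away from $0$, $1$ and $\infty$. So there are no runaway vacua. With principal logarithms, the vacuum equation is

$$
\tau(u_j)=t+2\pi ij,\qquad \tau(u)=N\ln u-\tilde N\ln(1-u). \tag{2.2}
$$

The function $\tau$ is a Schwarz–Christoffel map. It takes the upper half-plane onto the strip $0<{\rm Im}\,\tau<\pi N$, slit along ${\rm Im}\,\tau=\pi\tilde N$, ${\rm Re}\,\tau\ge t_c$. The tip of the slit is the image of $u_*=N/\nu$, and $e^{t_c}=N^N/(\tilde N^{\tilde N}\nu^\nu)$.

Put $\theta_j={\rm Im}\,t+2\pi j$. The $N$ vacua are labeled by the integers $j$ with $|\theta_j|<\pi N$. For every $t$ we call those with $|\theta_j|<\pi\tilde N$ zero-vacua, and the rest $\Lambda$-vacua. At $|\Delta m|\ll\Lambda$ this agrees with [2].

The critical values are

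$$
W_j=\tilde N+\nu u_j-N\ln u_j,\qquad \partial_tW_j=u_j-1. \tag{2.3}
$$

We call $H_j={\rm Re}\,W_j$ the *height* of the vacuum. It is even in $\theta_j$, and $\partial H_j/\partial\theta_j=-{\rm Im}\,u_j$. For ${\rm Re}\,t<t_c$ the height therefore decreases with $|\theta_j|$. For ${\rm Re}\,t>t_c$ it does so within each of the two kinds of vacua.

### 2.2 Kink charges

Along a kink from $j$ to $k$, the field $\xi_P$ runs from $\ln u_j$ to $\ln u_k+2\pi in_P$. Similarly, $\eta_K$ has winding number $\tilde n_K$. We call the U(1) charge $n=\sum n_P$ the *level*. The constraint gives $\sum\tilde n_K=n+k-j$, and the mass is

$$
M=\frac{|\Delta m|}{2\pi}|Z|,\qquad Z=W_k-W_j-2\pi in. \tag{2.4}
$$

Let $\mu_{jk}(n)$ be the index of such kinks, weighted by $\prod a_P^{n_P}\prod b_K^{\tilde n_K}$ with $\prod a_P=\prod b_K=1$. It is a virtual character of SU$(N)\times$SU$(\tilde N)$. We write $V$ and $\tilde V$ for the two fundamental representations, and $h_n$, $s_\lambda$ for the complete symmetric and Schur polynomials.

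We denote the point $W_j-2\pi in$ of the $W$ plane by $(j,n)$. Throughout, $t$ is generic. This means that ${\rm Im}\,t\notin\pi\mathbb Z$, ${\rm Re}\,t\ne t_c$, the heights are distinct, no kink has real $Z$, and no three points $(j,n)$ with distinct $j$ are collinear. Only countably many curves are excluded, and they contain all CMS.

## 3 Mirror integrals

### 3.1 Thimbles

Introduce a parameter $\kappa=|\kappa|e^{i\varphi}$ and set

$$
z=e^{2\pi i\kappa},\qquad a_P=e^{2\pi i\alpha_P},\qquad b_K=e^{2\pi i\beta_K},\qquad \textstyle\sum\alpha_P=\sum\beta_K=0.
$$

Let $J_j^\varphi$ be the integral of $\exp(-\kappa W+\alpha\cdot\xi+\beta\cdot\eta)$ over the thimble through $\xi_P=\ln u_j$, $\eta_K=\ln(1-u_j)$. It is the Borel sum of its saddle-point expansion.

As $\varphi$ varies, the column $J$ jumps according to $J^{\varphi-0}=S_\varphi J^{\varphi+0}$, where [8, 13]

$$
(S_\varphi)_{jk}=\delta_{jk}+\sum_{n:\ \arg Z=-\varphi}\mu_{jk}(n)z^n\quad(\varphi\ne\pm\pi/2),\qquad S_{\pi/2}={\rm diag}(\Omega_j). \tag{3.1}
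$$

Here $\Omega_j=1+O(z)$ is the graded Fock-space character of the BPS particles of positive level in vacuum $j$. Products of the $S_\varphi$ are ordered with $\varphi$ increasing to the right. Infinite products are understood as series in $z$ or in $z^{-1}$.

### 3.2 A basis of branes

For a Laurent polynomial $f(x)$ define

$$
F[f]=\kappa^{-N\kappa}\!\int\!\frac{ds}{2\pi i}\,f(e^{2\pi is})\,y^s\prod_P\Gamma(\kappa+\alpha_P-s)\prod_K\Gamma(s+\beta_K),\qquad y=\kappa^\nu e^t. \tag{3.2}
$$

The contour separates the two families of poles, and its ends are bent to the right. Writing the constraint in (2.1) as a Fourier integral shows that $F[1]$ is the mirror integral over real $\xi,\eta$. Multiplying $f$ by $x$ continues $t$ to $t+2\pi i$.

For $\kappa>0$ the function ${\rm Re}\,\kappa W$ is single-valued on the mirror torus. By Morse theory, each $F[f]$ is then a combination of the $J^0_k$ with coefficients that are Laurent polynomials in $z,a,b$.

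Let $\dagger$ invert $x,z,a,b$ and transpose matrices. Define

$$
p(x)=\prod_P\Big(1-\frac{za_P}{x}\Big),\qquad q(x)=\prod_K(1-b_Kx),
$$

$$
f_j=\begin{cases}x^jq^\dagger,&{\rm Re}\,t>t_c,\ \ \theta_j>\pi\tilde N,\\ x^jq,&{\rm Re}\,t>t_c,\ \ \theta_j<-\pi\tilde N,\\ x^j,&\text{otherwise,}\end{cases}\qquad F_j=F[f_j]. \tag{3.3}
$$

From now on, rows and columns are ordered by decreasing height. Appendix A proves that

$$
F=\ell\,J^0,\qquad \ell\ \text{ lower triangular with unit diagonal}. \tag{3.4}
$$

We will not need the entries of $\ell$.

Let a tilde on an integral denote the substitution $(\kappa,\alpha,\beta)\to(e^{-i\pi}\kappa,-\alpha,-\beta)$. Appendix B constructs a bilinear pairing such that

$$
(J_j^\varphi,\tilde J_k^{\varphi-\pi})=c_j\delta_{jk},\qquad (F_j,\tilde F_k)=G_{jk}\equiv\oint_{|z|<|x|<1}\frac{dx}{2\pi ix}\,\frac{f_jf_k^\dagger}{p\,q}. \tag{3.5}
$$

Here $c_j$ is the Borel sum of a series in $1/\kappa$.

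If $f_j$ and $f_k$ are monomials, then $G_{jk}=T_{k-j}$, where

$$
T_d=\sum_{n\ge0}z^nh_n(a)\,h_{n+d}(b). \tag{3.6}
$$

For ${\rm Re}\,t>t_c$, the factors in (3.3) cancel $q$ in (3.5), and $1/p$ contains no positive powers of $x$. Hence $G_{jk}=0$ for labels $j<k$ unless both are zero-vacua, and $G_{jj}=1$ for the $\Lambda$-vacua. It follows that, for every $t$, all principal minors of $G$ equal 1 at $z=0$.

## 4 Exact spectrum

The matrix $G$ has a unique Gauss decomposition in power series in $z$,

$$
G=L\,D\,R^\dagger. \tag{4.1}
$$

Here $D$ is diagonal, while $L$ and $R$ are lower triangular with unit diagonal. The entries of $L$, $D$ and $R^\dagger$ are ratios of minors of $G$. Note that $R$ is a series in $z^{-1}$.

Now rotate $\kappa$ from $\varphi=0$ to $\varphi=\pi$. Equation (3.4) gives $F=\ell\,(\prod_{0<\varphi<\pi}S_\varphi)J^\pi$, and it applies directly to $\tilde F$. By (3.5),

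$$
G=\Big(\ell\prod_{0<\varphi<\pi/2}S_\varphi\Big)\,S_{\pi/2}\,\Big(\prod_{\pi/2<\varphi<\pi}S_\varphi\Big)\,{\rm diag}(c_j)\,\ell^\dagger. \tag{4.2}
$$

Kinks with $\varphi<\pi/2$ go to higher vacua, and those with $\varphi>\pi/2$ to lower ones. So (4.2) is also a lower–diagonal–upper decomposition, and $D_j=\Omega_jc_j$. The $z^0$ term gives $c_j=1$.

The first relation in (3.5) now implies $S_\varphi S_{\varphi-\pi}^\dagger=1$. In particular $\mu_{kj}(-n)=-\mu_{jk}(n)^\dagger$, so it is enough to find the kinks that go up in height. Comparing (4.1) with (4.2) gives

$$
\Omega_j=D_j,\qquad L=\ell\prod_{0<\varphi<\pi/2}S_\varphi,\qquad R=\ell\,\Big(\prod_{-\pi/2<\varphi<0}S_\varphi\Big)^{-1}. \tag{4.3}
$$

It remains to eliminate $\ell$. Let $k$ be higher than $j$, and draw the segment from $(j,0)$ to $(k,n)$. Consider chains

$$
(j,0)=(j_0,n_0),\ (j_1,n_1),\ \dots,\ (j_s,n_s)=(k,n)
$$

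of strictly increasing height. Let $L_{(i)}$ and $R_{(i)}$ be the coefficients of $z^{n_i-n_{i-1}}$ in $L_{j_{i-1}j_i}$ and $R_{j_{i-1}j_i}$. Our main result is

$$
\boxed{\ \mu_{jk}(n)=\sum_{\rm chains}(-1)^{s-1}K_{(1)}\cdots K_{(s-1)}\,\big(L_{(s)}-R_{(s)}\big)\ } \tag{4.4}
$$

*where $K_{(i)}=L_{(i)}$ if $(j_i,n_i)$ lies above the segment, and $K_{(i)}=R_{(i)}$ if it lies below.* "Above" and "below" always refer to ${\rm Im}\,W$.

To prove this, let $\varphi=-\arg Z$ and define $C$ by $J^{\varphi-0}=CF$. The matrix $C$ is lower triangular with unit diagonal. By (4.3),

$$
CL=\prod_{\varphi\le\varphi'<\pi/2}S_{\varphi'},\qquad CR=\Big(\prod_{-\pi/2<\varphi'<\varphi}S_{\varphi'}\Big)^{-1}. \tag{4.5}
$$

Regard row $j$ of each matrix as a function of the points $(j',n')$, by taking the coefficient of $z^{n'}$ in column $j'$. Then $CL$ vanishes above the segment and equals $\mu_{jk}(n)$ at its end. Likewise, $CR$ vanishes below the segment and at its end.

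At each point of intermediate height, exactly one of these two vanishing conditions applies. It expresses $C$ at that point as $-\sum CK$, summed over points of smaller height. Iterating this relation and substituting into $C(L-R)$ at the endpoint gives (4.4).

The sum is finite. An $L$-step cannot lower the level and must end above the segment, so it has finitely many options. The same holds for an $R$-step with the directions reversed. Formula (4.4) is a two-sided analog of Reineke's inversion of an ordered product [15].

## 5 Kinks in the $\Lambda$-vacua

As a first application, take $|\Delta m|\ll\Lambda$ at a fixed generic phase. Consider the $\Lambda$-vacua that are higher than all zero-vacua, and relabel them by consecutive integers. Up to orientation signs, their block of $G$ is $g_{j-k}$, where

$$
\sum_d g_dw^d=\frac{\prod_K(1-w/b_K)}{\prod_P(1-za_Pw)},\qquad \sum_d\gamma_dw^d\equiv\Big(\sum_dg_dw^d\Big)^{-1}.
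$$

The vacua higher than $j$ form an interval of labels adjacent to $j$. Using $\sum_i\gamma_ig_{d-i}=0$ for $d>0$, we find that for $k$ higher than $j$,

$$
(L^{-1})_{jk}=\gamma_{j-k}\quad(\theta_j>0),\qquad (R^{-1})_{jk}=\gamma_{k-j}^\dagger\quad(\theta_j<0).
$$

All other off-diagonal entries vanish.

By (4.3), $R^{-1}L$ is the ordered product of the $S_\varphi$ over $|\varphi|<\pi/2$. The points $W_j\approx\nu u_j$ lie on a large circle, and bounded shifts $2\pi in$ are negligible. By convexity, two successive kinks have increasing $\varphi$ exactly when their common vacuum has $\theta>0$.

Let $\mu_\pm$ be the matrices of upward kinks that start at $\theta\gtrless0$. For a spectrum of bounded level, the ordered product is then $(1+\mu_-)(1-\mu_+)^{-1}$. Ordered factorization is unique, so $\mu_+=1-L^{-1}$ and $\mu_-=R^{-1}-1$. This gives

$$
\sum_n\mu_{j,j-d}(n)z^n=-\gamma_d=\sum_{n=0}^d(-1)^{n-1}z^n\ \wedge^nV\otimes{\rm Sym}^{d-n}\tilde V^*. \tag{5.1}
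$$

For $d=1$ these are the $N_f$ kinks of [2]. For $\tilde N=0$ the same computation gives the $\binom Nd$ kinks of CP$(N-1)$ [3].

## 6 Kinks in the zero-vacua

Let $\tilde N\ge2$. Kinks between zero-vacua can be computed from the $\tilde N\times\tilde N$ Toeplitz block $T_{k-j}$ alone. For ${\rm Re}\,t<t_c$ this is immediate, because the zero-vacua are the highest ones. For ${\rm Re}\,t>t_c$ it is proved in Appendix C.

List the zero-vacua by decreasing height as $v_1,\dots,v_{\tilde N}$. The first $r$ of them fill an interval of labels. The vacuum $v_r$ is at one end of this interval, and $v_{r+1}$ is just beyond the other end. The neighboring pairs on the ring of zero-vacua are thus $(v_1,v_2)$, all $(v_r,v_{r+2})$, and $(v_{\tilde N-1},v_{\tilde N})$.

Between $v_r$ and $v_{r+1}$ only one-step chains contribute to (4.4). For kinks in the direction of increasing label, the minors of $G$ give

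$$
\sum_n\mu(n)z^n=(-1)^{r-1}\big(A_r-B_r^\dagger\big),\qquad A_r=\frac{\det(T_{k-j+1})}{\det(T_{k-j})},\qquad B_r=\frac{\det(T_{k-j-1})}{\det(T_{k-j})}, \tag{6.1}
$$

with determinants of size $r\times r$. These indices do not depend on $\Delta m/\Lambda$.

### 6.1 The highest pair

For $r=1$ we have $A_1=T_1/T_0$ and $B_1=T_{-1}/T_0$, so

$$
\sum_n\mu(n)z^n=\cdots+z^{-2}\wedge^2V^*\otimes\tilde V^*-z^{-1}V^*+\tilde V-z\,V\otimes\wedge^2\tilde V+\cdots. \tag{6.2}
$$

Levels $0$ and $-1$ are the $K$- and $P$-kinks of [2]. At $|\Delta m|\ll\Lambda$, a kink of level $n\ne0$ has mass close to $|n\Delta m|$.

The whole series has a simple description. Consider words $K_0,(P_1,K_1),\dots,(P_n,K_n)$, with weight $\prod a_{P_i}\prod b_{K_i}$. Call the first link a *rise* if $K_0\le K_1$. Call a later link a rise if both $P_i\le P_{i+1}$ and $K_i\le K_{i+1}$. Then

$$
A_1=\sum_{n\ge0}(-z)^n\sum_{\text{words without rises}}{\rm weight}. \tag{6.3}
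$$

The series $B_1/z$ is obtained by exchanging $a$ and $b$.

The proof is the cancellation argument of [17]. The series $T_1$ counts words in which every link is a rise, and $T_0$ counts such words without the letter $K_0$. Multiply the right side of (6.3) by $T_0$ and concatenate the words. Each resulting word has $e$ non-rises followed only by rises. If $e\geq1$ it occurs twice, from $n=e$ and $n=e-1$, with opposite signs. The words with $e=0$ sum to $T_1$, which proves (6.3).

Grouping words by the descent sets of the $P$'s and the $K$'s expresses each level as a sum of products of ribbon Schur functions. Up to its overall sign, each level is therefore a true representation.

To count the states, set $a=b=1$. Euler's transformation gives

$$
T_0={}_2F_1(N,\tilde N;1;z)=\frac{\chi(z)}{(1-z)^{N_f-1}},\qquad \chi=\sum_k\binom{N-1}{k}\binom{\tilde N-1}{k}z^k\equiv\prod_{i=1}^{\tilde N-1}(1+\rho_iz). \tag{6.4}
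$$

In terms of a Jacobi polynomial, $\chi=(1-z)^{\tilde N-1}P^{(0,\nu)}_{\tilde N-1}\big(\frac{1+z}{1-z}\big)$. Hence all $\rho_i$ are positive. The linear term of $\chi$ shows that their mean is $N-1$.

Comparing Taylor coefficients gives $(N-1)T_1=(1-z)T_0'-\tilde NT_0$. Therefore

$$
A_1=1+\frac{1-z}{N-1}\,\frac{\chi'}{\chi},\qquad \frac{B_1}{z}=1+\frac{1-z}{\tilde N-1}\,\frac{\chi'}{\chi}.
$$

For $n\ge1$ the multiplicities are thus

$$
|\mu(n)|=\frac1{N-1}\sum_i(1+\rho_i)\rho_i^n,\qquad |\mu(-n-1)|=\frac1{\tilde N-1}\sum_i(1+\rho_i)\rho_i^n. \tag{6.5}
$$

Jensen's inequality, together with $|\mu(-1)|=N$, gives

$$
|\mu(n)|\ \ge\ N(N-1)^{|n|-1}\qquad\text{for all }n\ne0, \tag{6.6}
$$

with equality for $\tilde N=2$.

For example, U(3) with five flavors has $2,3,6,12,\dots$ kinks at $|n|=0,1,2,3,\dots$. For U(4) with seven flavors, $\rho_i=3\pm\sqrt6$, and the levels $-3,\dots,3$ contain $96,18,4,3,12,64,348$ kinks.

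### 6.2 Other pairs

*For each $1\le r<\tilde N$, the multiplicities (6.1) grow exponentially along a subsequence of levels.*

To see this, set $a=b=1$. For $|d|<\tilde N$, the contour integral for $T_d$ is minus its residue at $x=1$. So $T_d$ is rational in $z$, and

$$
T_d=(-1)^{\tilde N-1}(-z)^{-N}\big[h_{\nu-d}(1^{\tilde N})+O(1/z)\big],\qquad z\to\infty.
$$

The Jacobi–Trudi identity then gives

$$
A_r(\infty)=\frac{d_{\nu-1}}{d_\nu},\qquad B_r(\infty)=\frac{d_{\nu+1}}{d_\nu},\qquad d_l=s_{(l^r)}(1^{\tilde N})=\prod_{1\le i\le r<k\le\tilde N}\frac{l+k-i}{k-i}. \tag{6.7}
$$

In particular $0<A_r(\infty)<1$.

Fatou's lemma [18] states that a rational function with integer Taylor coefficients is a ratio of coprime integer polynomials, with denominator equal to 1 at $z=0$. Since $A_r(\infty)$ is not an integer, the leading coefficient of this denominator has modulus at least 2. Thus $A_r$ has a pole in $|z|<1$, which proves the claim. Note also that $B_r$ is not a polynomial, because $B_r(0)=0$ while $B_r(\infty)$ is finite and nonzero.

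Now let $\tilde N\ge3$ and consider the neighbors $v_{r+2}$ and $v_r$. Suppose that the point $(v_{r+1},n_1)$ crosses the segment from $(v_{r+2},0)$ to $(v_r,n_1+n_2)$. By (4.4), the index at level $n_1+n_2$ jumps by

$$
\pm\,\mu_{v_{r+2}v_{r+1}}(n_1)\,\mu_{v_{r+1}v_r}(n_2). \tag{6.8}
$$

For $n_1,n_2>0$, both factors are Taylor coefficients of rational functions that are not polynomials. The gaps between their nonzero values are therefore bounded. So the ratios $n_1/n_2$ with a nonzero jump are dense in $(0,\infty)$, even if we require $n_1+n_2>n_0$ for any given $n_0$.

The crossing occurs when

$$
\frac{n_1+O(1)}{n_2+O(1)}=\frac{H_{v_{r+1}}-H_{v_{r+2}}}{H_{v_r}-H_{v_{r+1}}}.
$$

Let ${\rm Im}\,t$ run between consecutive multiples of $\pi$. The right side is analytic, and it tends to $0$ at one end and to $\infty$ at the other. It is therefore nonconstant on every subinterval, and every subinterval contains a crossing with a nonzero jump. *The CMS are dense.*

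On at least one side of each crossing the index is nonzero. For every $n_0$, a kink of level greater than $n_0$ thus exists on an open dense set of $t$. By Baire's theorem, *outside a meager set of $t$, every pair of neighboring zero-vacua supports infinitely many kinks.*

### 6.3 Particles

Gessel's identity [16] states that

$$
\mathcal T_r\equiv\det{}_{r\times r}(T_{k-j})=\sum_\lambda z^{|\lambda|}s_\lambda(a)s_\lambda(b),
$$

where $\lambda$ runs over partitions with at most $r$ rows. In particular $\mathcal T_r=\mathcal T_{\tilde N}$ for $r\ge\tilde N$. From (4.3) and the block structure of $G$,

$$
\Omega_{v_r}=\frac{\mathcal T_r}{\mathcal T_{r-1}}=1+z^r\wedge^rV\otimes\wedge^r\tilde V+\cdots,\qquad \Omega_j=1\ \text{ in the $\Lambda$-vacua}. \tag{6.9}
$$

So BPS particles survive in every zero-vacuum. The lightest one counted by the index in $v_r$ has mass $r|\Delta m|$.

## 7 Lessons for the bulk theory

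The world-sheet model describes the string at energies below its inverse thickness. If $|\Delta m|$ is far below that scale, many levels of the towers lie within its range of validity. With the identification of kinks and confined monopoles [1], each level is a multiplet of monopoles.

The fundamental monopoles of [2] are confirmed, so the adjoint and singlet mesons built there can indeed be formed. The same pair of strings also confines monopoles in the representations (6.3). These are stable off the CMS, and their number grows exponentially with the mass. They can form mesons in higher flavor representations. Such mesons are not BPS, and our method does not determine their lifetimes.

## 8 Conclusions

With SU$(N)\times$SU$(\tilde N)\times$U(1) unbroken, all BPS indices of the weighted CP model follow from the Gauss decomposition of the explicit matrix (3.5). For $\tilde N\ge2$ the spectrum is infinite and grows exponentially at every generic $\Delta m/\Lambda$, including strong coupling. For $\tilde N\ge3$ there is no open region in which it is constant. We have not treated mass splittings within the two groups of flavors.

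## Appendix A: Triangularity

We prove (3.4). By complex conjugation we may assume $\theta\equiv\theta_j>0$. Fix ${\rm Re}\,t$, and let $u(\theta)$ and $H(\theta)$ be the position and height of the vacuum. There are two cases.

- If $f_j=x^j$, put $\hat\theta=0$ and let $\hat u\in(0,1)$ solve $\tau={\rm Re}\,t$.
- If $f_j=x^jq^\dagger$, put $\hat\theta=\pi\tilde N$ and let $\hat u>u_*$ solve ${\rm Re}\,\tau={\rm Re}\,t$.

In both cases $u(\theta)$ leaves $\hat u$ at $\theta=\hat\theta$ and moves continuously in the upper half-plane, with $H$ decreasing.

Put $s=\kappa(1-u)$ in (3.2). The contour can cross the real axis at $\hat u$, since in the second case $q^\dagger$ cancels the poles on $u>1$. By Stirling's formula, the integrand in the upper half-plane is $\exp(\kappa\Phi_\theta+O(\ln\kappa))$, where

$$
\Phi_\theta=Nu(\ln u-1)+\tilde N(1-u)\big(\ln(1-u)-1\big)+(1-u)({\rm Re}\,t+i\theta). \tag{A.1}
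$$

This estimate holds up to $\hat u$, by the reflection formula in the second case. The only critical point in the upper half-plane is $u(\theta)$, where $\Phi_\theta=-W_j$.

At the conjugate point $\bar u$, the modulus of the integrand is governed by ${\rm Re}\,\Phi_{2\hat\theta-\theta}(u)$. Note also that

$$
{\rm Re}\,\Phi_\theta={\rm Re}\,\Phi_0+\theta\,{\rm Im}\,u. \tag{A.2}
$$

Consider paths from $\hat u$ to $\varrho\, e^{3\pi i/4}$ in the closed upper half-disc of large radius $\varrho$. Their continuation to infinity along the ray contributes negligibly. Let $g(\theta)$ be the infimum of $\max{\rm Re}\,\Phi_\theta$ over these paths. We claim that $g(\theta)\le-H(\theta)$.

At $\theta=\hat\theta$, go vertically from $\hat u$ and then counterclockwise along the arc. On the vertical line the derivative of ${\rm Re}\,\Phi$ is $\hat\theta-{\rm Im}\,\tau$. This is clearly negative in the first case. In the second case it equals $\tilde N\arg(u-1)-N\arg u$, which is negative by the concavity of $\arctan$ and the inequality $\hat u/(\hat u-1)<N/\tilde N$. On the arc ${\rm Re}\,\Phi$ decreases because $\Phi'\approx\nu\ln\varrho$. Hence $g(\hat\theta)=-H(\hat\theta)$.

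By (A.2), the reflection of this path serves as the lower half of the contour for all $\theta\ge\hat\theta$.

The function $g$ is continuous by (A.2), and it is bounded independently of $\varrho$. A minimax value can be lowered by gradient flow unless it is attained at a critical point in the interior, at a critical point along the boundary, or at one of the special points $0$, $1$, $\hat u$, $\pm\varrho$. The arc is excluded, because wherever ${\rm Re}\,\Phi$ is bounded on it, the angular derivative is of order $\varrho\ln\varrho$. On the real axis ${\rm Re}\,\Phi_\theta$ does not depend on $\theta$. So either $g(\theta)=-H(\theta)$, or $g(\theta)$ lies in a fixed finite set.

Suppose that $g(\theta_2)>-H(\theta_2)$. Let $\theta_1<\theta_2$ be the last point at which $g\le-H$. On $(\theta_1,\theta_2]$ the function $g$ is continuous and takes finitely many values, so it is constant. Then $g(\theta_2)=g(\theta_1)\le-H(\theta_1)<-H(\theta_2)$, a contradiction. This proves the claim.

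Pushing the path slightly off the real axis, we get $|F_j|\le e^{\kappa(\epsilon-H_j)}$ for every $\epsilon>0$ and large $\kappa$. If $F_j$ contained thimbles lower than $j$, the lowest of them would violate this bound as $\kappa\to\infty$ at fixed generic $z$. So $\ell$ is triangular.

For $\theta$ near $\hat\theta$, the contour above passes once through the saddle. This gives $\ell_{jj}=1$ and fixes the orientation of the thimble. As $\theta$ varies, a thimble jumps only by higher thimbles. Thus $\ell_{jj}$ could change only through a lower thimble contained in $F_j$, and there is none.

## Appendix B: The pairing

Put $s_P=\kappa+\alpha_P$, $\mathcal P(s)=\prod_P(s_P-s)$, $\mathcal Q(s)=\prod_K(s+\beta_K)$ and $\partial=\partial_t$. Integration by parts shows that $s_P-\partial$ inserts $\kappa e^{\xi_P}$ into a mirror integral, and $\partial+\beta_K$ inserts $\kappa e^{\eta_K}$. The constraint then gives

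$$
\mathcal P(\partial)F=y\,\mathcal Q(\partial)F,\qquad \mathcal P(-\partial)\tilde F=y\,\mathcal Q(-\partial)\tilde F. \tag{B.1}
$$

Hence $\mathcal Q(-\partial)\tilde F$ solves the adjoint of the first equation. Define $(F,\tilde F)$ as the Lagrange bilinear concomitant of $F$ and $\mathcal Q(-\partial)\tilde F$, divided by $-(2\pi i)^{N_f-1}$. It is independent of $t$. It is a bilinear differential expression with coefficients polynomial in $\kappa$ and $y$.

Borel summation respects products. So $(J_j^\varphi,\tilde J_k^{\varphi-\pi})$ is $e^{-\kappa(W_j-W_k)}$ times the Borel sum of a series in $1/\kappa$. For $j\ne k$ we have $\partial(W_j-W_k)\neq0$, and independence of $t$ forces the series to vanish. This is the first relation in (3.5).

For the second relation, take generic $\alpha$ and close the contours on the poles at $s_P,s_P+1,\dots$ and their reflected counterparts. Only products of leading residues with the same $P$ are independent of $t$. The concomitant is therefore

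$$
\sum_P (f_jf_k^\dagger)\big|_{x=za_P}\ e^{-i\pi(N\kappa-\nu s_P)}\ \mathcal P'(s_P)\mathcal Q(s_P)\prod_w\Gamma(w)\Gamma(-w), \tag{B.2}
$$

where $w$ runs over the numbers $s_{P'}-s_P$ with $P'\ne P$ and the numbers $s_P+\beta_K$. As in [14], we apply the reflection formula:

$$
w\Gamma(w)\Gamma(-w)=\frac{2\pi i\,e^{i\pi w}}{1-e^{2\pi iw}},\qquad \mathcal P'(s_P)\mathcal Q(s_P)=-\prod w,\qquad \sum w=N\kappa-\nu s_P.
$$

The phases cancel. After normalization, (B.2) is the sum of the residues of $f_jf_k^\dagger/(xpq)$ at $x=za_P$. There is no residue at $x=0$, because the exponents in $f_jf_k^\dagger$ are at least $1-N$. This proves (3.5).

## Appendix C: Decoupling of the $\Lambda$-vacua

Let ${\rm Re}\,t>t_c$. Divide the vacua into three blocks $\Lambda_-$, $0$, $\Lambda_+$ in order of increasing label.

Matrices with the vanishing pattern found after (3.6) form an algebra, and Gaussian elimination stays within it. So the zero blocks of $L$, $D$, $R^\dagger$ are the Gauss factors of $T_{k-j}$, and $D=1$ on the $\Lambda$-vacua. Moreover, $L$-steps between blocks go in the direction $\Lambda_+\to0\to\Lambda_-$, and $R$-steps go the opposite way. We must show that no chain between zero-vacua in (4.4) leaves the zero block.

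Put $\delta_j=\big||\theta_j|-\pi\tilde N\big|$. Height increases with $\delta$ for zero-vacua and decreases with $\delta$ for $\Lambda$-vacua. By (3.5), an entry of $G$ joining a $\Lambda$-vacuum $i$ to a zero-vacuum $k$ vanishes unless $|i-k|\ge\tilde N$. This requires

$$
\delta_k\le\delta_i. \tag{C.1}
$$

The same condition holds for $L$ and $R$. Indeed, their entries depend only on the submatrix formed by $i$, $k$ and the vacua higher than both. If $\delta_k>\delta_i$, that submatrix does not mix the two kinds of vacua.

Next we bound ${\rm Im}\,W$. The point $u_*$ minimizes ${\rm Re}\,W(u)$ on the positive real axis and maximizes it on the line ${\rm Re}\,u=u_*$. Follow each vacuum along its arc, starting from the real point at $\delta=0$.

On a zero-vacuum arc the height stays above ${\rm Re}\,W(u_*)$. Hence ${\rm Re}\,u<u_*$, and then $|u|<u_*$ by (2.3). The last inequality makes the sign of ${\rm Im}\,W$ opposite to that of $\theta$. For a $\Lambda$-vacuum higher than some zero-vacuum, the same argument gives ${\rm Re}\,u>u_*$ along its arc. Integrating $\partial_\theta{\rm Im}\,W={\rm Re}\,u-1$ gives

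$$
|{\rm Im}\,W_k|<(u_*-1)\delta_k\quad(k\in0),\qquad \pm{\rm Im}\,W_i>(u_*-1)\delta_i\quad(i\in\Lambda_\pm). \tag{C.2}
$$

Suppose that the segment slopes downward. The other case follows by exchanging $L$ with $R$ and $\Lambda_+$ with $\Lambda_-$. Split the last step in (4.4) into its $L$ and $R$ terms.

A chain that leaves the zero block and returns must contain an $R$-step between blocks. Let the first such step end at the point $w$, which lies on or below the segment. Let $w'$ be the last earlier point that is either the origin or the end of an $L$-step. It lies on or above the segment, and it belongs to the block where that $R$-step starts.

Only $R$-steps lead from $w'$ to $w$, so the level does not increase between them. Conditions (C.1) and (C.2), together with the monotonicity of height in $\delta$, then give ${\rm Im}\,w>{\rm Im}\,w'$. Since $w$ lies to the right of $w'$, it is strictly above the segment. This is a contradiction.
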